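\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}

\title{A short proof of Noise Induced Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Nisoli's sufficient condition for Noise Induced
Order in interval maps with additive noise, using no rate of mixing.
We then prove directly that the phenomenon occurs in the family
$1-2\beta|x|^{\alpha}$. One integration by parts takes the place of the tower
construction and of stochastic stability, and gives explicit constants for
every admissible noise kernel.

\smallskip
\noindent \keywordsname: Noise-induced order, Stationary measures,
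Lyapunov exponents, Unimodal maps
\end{abstract}

\maketitle

\section{Introduction}
This article concerns the sign of the Lyapunov exponent of an interval map
perturbed by additive noise. Our model is the family of unimodal maps of
$I=[-1,1]$
\[
T_{\alpha,\beta}(x)=1-2\beta|x|^{\alpha},\qquad \alpha\geq 2,\quad 0<\beta\leq 1 .
\]
When $\alpha$ is large these maps contract on most of $I$, but their orbits may
favor the expanding region enough to make the exponent positive. A large noise
spreads the orbits evenly, and the exponent becomes negative.

Matsumoto and Tsuda \cite{MT} discovered such a transition numerically in a
chemical model, and Galatolo, Monge and Nisoli \cite{GMN} established it for that
model with the aid of a computer. Nisoli \cite{N} then gave a general sufficient
condition and applied it to $T_{\alpha,\beta}$. These are the two theorems that we
prove here.

In \cite{N}, exponential mixing is carried from one noise amplitude to all larger
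ones by a Doeblin condition, and a perturbation argument then gives continuity of
the exponent. The application rests on the work of Thieullen, Tresser and Young
\cite{TTY} and on an adaptation of the tower of Baladi and Viana \cite{BV}.
The treatment of skew products by Blumenthal and Nisoli \cite{BN} contains a
shorter continuity argument, but it assumes exponential mixing at every amplitude;
in the application this is checked through \cite{N} and a tower. For Gaussian
noise, transitions in a closely related family are certified numerically in
\cite{GLMN}.

Our proofs are self-contained. They use weak-$*$ compactness in $L^\infty$ and
integration by parts for functions of bounded variation.

\subsection{Statement of the results}
The setting is that of \cite{N}. We write $m$ for Lebesgue measure.
A \textbf{mother noise kernel} is a probability density $\rho$ of bounded
variation that vanishes outside $I$ and satisfies $\rho\geq c>0$ on $I$.
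The noise of \textbf{amplitude} $\xi>0$ has density
$\rho_\xi(\omega)=\rho(\omega/\xi)/\xi$. We put
\[
V=\Var_{\mathbb R}(\rho),\qquad\text{so that}\qquad
V\geq 2\sup\rho\geq 1,\qquad \Var_{\mathbb R}(\rho_\xi)=V/\xi .
\]
The \textbf{boundary condition} $\pi:\mathbb R\to I$ is either reduction modulo $2$
or repeated reflection at $\pm1$. In both cases $\pi$ is the identity on $(-1,1)$
and maps each interval $I_j=(2j-1,2j+1)$, $j\in\mathbb Z$, isometrically onto
$(-1,1)$.

Let $T:I\to I$ be measurable. If $X$ has law $\mu$ and $\Omega$ is an independent
random variable with density $\rho_\xi$, we denote by $L_\xi\mu$ the law of
\[
X'=\pi(T(X)+\Omega).
\]
This defines the \textbf{annealed transfer operator} $L_\xi$, and $P_\xi$ is the
linear operator that it induces on $L^1=L^1(I,m)$. For nonsingular $T$, we let
$P_0$ be the Perron--Frobenius operator of $T$. A probability measure fixed by
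$L_\xi$ is \textbf{stationary}. As in \cite{N}, the Lyapunov exponent
\[
\lambda(\xi)=\int\ln|T'|\,d\mu_\xi
\]
is \textbf{well defined} at $\xi>0$ when there is exactly one stationary measure
$\mu_\xi$. At $\xi=0$ one uses the measure $\mu_0$ of hypothesis D1 below.

\begin{definition}
The map $T$ exhibits \textbf{Noise Induced Order} if there are amplitudes
$0<\xi_+<\xi_-$ such that the stationary measure is unique and absolutely
continuous for every $\xi\geq\xi_+$, the function $\lambda$ is continuous on
$[\xi_+,\infty)$, and $\lambda(\xi_+)>0>\lambda(\xi_-)$.
\end{definition}

The main theorem of \cite{N} is the following.

\begin{theorem}\label{thm:main}
Let $T:I\to I$ be piecewise $C^1$ and nonsingular. Assume that
\begin{enumerate}
\item[D1] $T$ has exactly one absolutely continuous invariant probability $\mu_0$;
\item[D2] $\lambda(0)>0$;
\item[D3] $\ln|T'|\in L^p$ for some $p>1$;
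\item[R1] $\lambda$ is well defined and continuous on $[0,\xi_0)$ for some $\xi_0>0$;
\item[R2] for some $\xi_1\in[0,\xi_0)$, the norms of the powers $P_{\xi_1}^n$ on the
space of $BV$ functions of average $0$ decay exponentially;
\item[R3] $-\infty<\frac12\int\ln|T'|\,dm<0$;
\item[R4] $\rho$ is a mother noise kernel.
\end{enumerate}
Then $\lambda$ is well defined and continuous on $[0,\infty)$, and $T$ exhibits
Noise Induced Order.
\end{theorem}

Our proof does not use R2, and it needs D3 only with $p=1$. Its idea is that a set
which traps the orbits for some amplitude also traps them for every smaller one.
Uniqueness of the stationary measure therefore passes to larger amplitudes, and
continuity follows from uniqueness by compactness.

For the model, let $\tilde\alpha=2.6783\ldots$ be the zero in $[2,\infty)$ of the
strictly decreasing function $\Lambda(\alpha)=\ln(2\alpha)+1-\alpha$.

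\begin{theorem}\label{thm:model}
Let $\rho$ be a mother noise kernel, let $\alpha>\tilde\alpha$, and put
\[
\epsilon(\alpha)=\tfrac14\,(56V\alpha^2)^{-\alpha}.
\]
Then $T_{\alpha,\beta}$ exhibits Noise Induced Order whenever
$1-\epsilon(\alpha)\leq\beta\leq1$.
\end{theorem}

In \cite{N} this is proved for uniform noise, where $V=1$, with an unspecified
$\epsilon(\alpha)$. The difficulty is to find one positive amplitude with a
positive exponent. We show that near the critical point the stationary density
has a bound independent of the small amplitude, and that this bound is enough.
The mixing rates and the stochastic stability obtained along the way in \cite{N}
are not needed, and we do not reprove them.

Several of the ingredients are borrowed. The large noise estimate, Lemma
\ref{lem:reg}, is the one of \cite{N,BN}, and Lemma \ref{lem:markov} collects
standard facts on Markov operators \cite{LM}. Lemma \ref{lem:density} is a weighted
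inequality in the style of Lasota and Yorke \cite{LY}, with the noise handled as in
the commutator lemma of Friedrichs \cite{F}. Bounds on stationary densities were
used to obtain positive exponents, for other maps, in \cite{LS,Te}. The singular
metric in Lemma \ref{lem:unique} is the classical one of Ulam--von Neumann type
(see \cite{Jiang}). Uniqueness for noisy unimodal maps is well known \cite{BY,ZH},
as is its proof by showing that each stationary measure has the critical point in
its support; see for instance \cite[Section 2.2]{Ji}.

\subsection{Structure of the paper}
Section \ref{sec:operator} treats uniqueness and continuity of stationary measures
for an arbitrary measurable map. Theorem \ref{thm:main} follows in Section
\ref{sec:proof}. Section \ref{sec:model} contains the estimates for
$T_{\alpha,\beta}$ and the proof of Theorem \ref{thm:model}.

\section{The annealed transfer operator}\label{sec:operator}
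In this section $T:I\to I$ is measurable, $\rho$ is a mother noise kernel, and all
amplitudes are positive. A \textbf{density} is a nonnegative function on $I$ with
integral $1$.

\subsection{Regularization and stationary densities}

\begin{lemma}\label{lem:reg}
For every probability measure $\mu$ on $I$, the measure $L_\xi\mu$ has the density
\begin{equation}\label{eq:kernel}
g(y)=\int\sum_{z\in\pi^{-1}(y)}\rho_\xi(z-T(x))\,d\mu(x),\qquad y\in(-1,1).
\end{equation}
It satisfies $\|g-\frac12\|_\infty\leq\Var_{(-1,1)}(g)\leq V/\xi$.
In particular, every stationary measure has a density with these bounds.
\end{lemma}
\begin{proof}
The formula follows by changing variables on each $I_j$. As a function of $y$, the
term with $z\in I_j$ has the same variation as $\rho_\xi$ has on $I_j-T(x)$. These
intervals are disjoint, so the sum has variation at most $V/\xi$, and so does its
average over $x$. Finally, $g$ differs from its mean value $\frac12$ by at most its
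variation.
\end{proof}

\begin{lemma}\label{lem:markov}
Fix an amplitude $\xi$.
\begin{enumerate}
\item If $g_n$ are uniformly bounded densities and $\|P_\xi g_n-g_n\|_{L^1}\to0$,
then a subsequence converges weak-$*$ in $L^\infty$ to a stationary density.
This applies to $g_n=\frac1n\sum_{i=1}^nP_\xi^ig$ for any density $g$, so
stationary measures exist.
\item If there are two distinct stationary measures, then there are two mutually
singular ones.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A subsequence has a weak-$*$ limit $f$, which is a density. For bounded
measurable $\phi$ let $U\phi(x)=\E\,\phi(\pi(T(x)+\Omega))$. Along the subsequence,
\[
\int(U\phi-\phi)f\,dm=\lim\int(U\phi-\phi)g_n\,dm=\lim\int\phi\,(P_\xi g_n-g_n)\,dm=0,
\]
so $f$ is stationary. The averages in the statement are uniformly bounded by Lemma
\ref{lem:reg} and satisfy $\|P_\xi g_n-g_n\|_{L^1}\leq2/n$.

(2) Let $h\neq0$ be the difference of two stationary densities. Since $P_\xi$ is
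positive, $P_\xi h^{\pm}\geq(P_\xi h)^{\pm}=h^{\pm}$. Since it preserves integrals,
equality holds. Both $h^+$ and $h^-$ are nonzero because $\int h\,dm=0$, and it
remains to normalize them.
\end{proof}

\subsection{Uniqueness and continuity with respect to the noise size}

\begin{lemma}\label{lem:propagate}
Suppose that the stationary measure is unique at some amplitude $\eta$. Then for
every $\xi\geq\eta$ there is a unique stationary measure $f_\xi\,dm$. For each
$\phi\in L^1$, the function $\xi\mapsto\int\phi f_\xi\,dm$ is continuous on
$[\eta,\infty)$ and tends to $\frac12\int\phi\,dm$ as $\xi\to\infty$.
\end{lemma}
\begin{proof}
Let $f$ be any stationary density at an amplitude $\xi\geq\eta$. Since $\rho$ is
bounded and $\rho\geq c$ on $I$, we have $\rho_\eta\leq K\rho_\xi$ for some constant
$K$. By \eqref{eq:kernel}, $P_\eta f\leq KP_\xi f=Kf$, and hence
\begin{equation}\label{eq:dom}
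P_\eta^if\leq K^if\qquad\text{for all }i\geq1.
\end{equation}
So the averages $\frac1n\sum_{i=1}^nP_\eta^if$ vanish almost everywhere on
$\{f=0\}$. By Lemma \ref{lem:markov}(1) they accumulate at $f_\eta$, which therefore
vanishes there too. Thus every stationary density at amplitude $\xi$ is positive
almost everywhere on $\{f_\eta>0\}$. No two of them are mutually singular, and Lemma
\ref{lem:markov}(2) gives uniqueness.

Now let $\xi_n\to\xi$ in $[\eta,\infty)$. The densities $f_{\xi_n}$ are bounded by
$\frac12+V/\eta$. By \eqref{eq:kernel} and the continuity of dilations in
$L^1(\mathbb R)$,
\[
\|P_\xi f_{\xi_n}-f_{\xi_n}\|_{L^1}=\|(P_\xi-P_{\xi_n})f_{\xi_n}\|_{L^1}
\leq\|\rho_\xi-\rho_{\xi_n}\|_{L^1(\mathbb R)}\to0 .
\]
By Lemma \ref{lem:markov}(1) and uniqueness, every subsequence of $f_{\xi_n}$ has a
further subsequence converging weak-$*$ to $f_\xi$. Hence
$\int\phi f_{\xi_n}\,dm\to\int\phi f_\xi\,dm$. The limit at infinity follows from
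$\|f_\xi-\frac12\|_\infty\leq V/\xi$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By R1, R4 and D3, Lemma \ref{lem:propagate} applies to $\phi=\ln|T'|$ and to every
$\eta\in(0,\xi_0)$. So the stationary measure is unique and absolutely continuous
for all $\xi>0$, and $\lambda$ is continuous on $(0,\infty)$. It is continuous at
$0$ by R1, hence positive for all small $\xi$ by D2. Its limit at infinity is
$\frac12\int\ln|T'|\,dm$, so by R3 it is negative for all large $\xi$.
\end{proof}

\begin{remark}
In \cite{N} uniqueness at positive amplitudes $\xi\geq\xi_1$ is drawn from R2
instead of R1. That implication is also short. Let $f$ be a stationary density at
such an amplitude. Then every $P_{\xi_1}^nf$ vanishes almost everywhere on
$\{f=0\}$. For $\xi_1>0$ this is \eqref{eq:dom}. For $\xi_1=0$ it follows by
induction, since \eqref{eq:kernel} shows that $f>0$ at each point of $(-1,1)$ in the
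support of $T_*(f\,dm)$. Two mutually singular stationary densities $f,\tilde f$
would thus satisfy $\|P_{\xi_1}^n(f-\tilde f)\|_{L^1}=2$ for all $n$. They lie in
$BV$ by Lemma \ref{lem:reg}, so R2 excludes this.
\end{remark}

\section{Consequences for the model}\label{sec:model}
Let $T=T_{\alpha,\beta}$ and let $\rho$ be a mother noise kernel. Until Subsection
\ref{sub:large} we assume that
\begin{equation}\label{eq:range}
\alpha\geq2,\qquad 0<\xi\leq\tfrac12,\qquad 1-\xi/2\leq\beta\leq1 .
\end{equation}

\subsection{Deterministic behavior}
We follow the distance to the endpoints of $I$ by means of the functions
\[
v(x)=1-x^2,\qquad \sigma(x)=-\frac2\alpha\,x\,(1-|x|^\alpha).
\]
Bernoulli's inequality, applied to $(x^2)^{\alpha/2}$, gives
\begin{equation}\label{eq:bernoulli}
2(1-|x|^\alpha)\leq\alpha\,v(x).
\end{equation}
Together with $\sigma'(x)=\frac2\alpha((\alpha+1)|x|^\alpha-1)$ and
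$|T'(x)|=2\alpha\beta|x|^{\alpha-1}$, this shows that on $I$
\begin{equation}\label{eq:sigma}
|\sigma|\leq|x|\,v,\qquad |\sigma'|\leq2,\qquad \sigma T'\leq2\alpha|x|^\alpha v .
\end{equation}
We also have
\[
\sigma(x)T'(x)=4\beta|x|^\alpha(1-|x|^\alpha),\qquad
v(T(x))=4\beta|x|^\alpha(1-\beta|x|^\alpha).
\]
These two quantities agree when $\beta=1$, and in general they differ by at most
$4(1-\beta)\leq2\xi$. For either boundary condition, $v\circ\pi$ is the $2$-periodic
extension of $v$, which is $2$-Lipschitz. Therefore
\begin{equation}\label{eq:key}
\bigl|v(\pi(T(x)+\omega))-\sigma(x)T'(x)\bigr|\leq4\xi
\qquad\text{for }x\in I,\ |\omega|\leq\xi .
\end{equation}

\subsection{Behavior for small noise}

\begin{lemma}\label{lem:unique}
The stationary measure is unique.
\end{lemma}
\begin{proof}
Let $\mu$ be stationary, with support $S$ and with density $f$ given by
\eqref{eq:kernel}. If $x\in S$, $y\in(-1,1)$ and $|y-T(x)|<\xi$, then by continuity
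of $T$
\begin{equation}\label{eq:positive}
f(y)\geq\frac c\xi\,\mu\{t:|y-T(t)|<\xi\}>0 .
\end{equation}
So $S$ contains $I\cap[T(x)-\xi,T(x)+\xi]$ for each $x\in S$. In particular $S$
contains a nondegenerate interval $A$. Moreover $F(S)\subseteq S$ for
$F=T_{\alpha,1}$, because $|F-T|\leq2(1-\beta)\leq\xi$.

The function $w=v^{1/\alpha-1}$ is integrable on $I$. By \eqref{eq:sigma} with
$\beta=1$ we have $v\circ F=\sigma F'\leq2\alpha|x|^\alpha v$, and so
\[
|F'(x)|\,w(F(x))\geq(2\alpha)^{1/\alpha}\,w(x)\qquad\text{for }0<|x|<1 .
\]
If $0\notin S$, then $F$ is monotone on each interval $F^n(A)\subseteq S$. This gives
$\int_{F^n(A)}w\,dm\geq(2\alpha)^{n/\alpha}\int_Aw\,dm\to\infty$, which is impossible.
Hence $0\in S$, and $f>0$ on $(1-\xi,1)$ by \eqref{eq:positive}. As this holds for
every stationary density, Lemma \ref{lem:markov}(2) gives uniqueness.
\end{proof}

The next lemma is the main estimate. Integrating by parts in the noise costs a
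factor $V/\xi$, and \eqref{eq:key} supplies the factor $\xi$ that cancels it.

\begin{lemma}\label{lem:density}
The stationary density $f$ satisfies $f\leq17V$ almost everywhere on
$J=[-\frac12,\frac12]$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:reg}, the distributional derivative $Df$ is a finite signed measure
on $(-1,1)$. Let $\phi$ be a $C^1$ function with compact support in $(-1,1)$ and
$|\phi|\leq1$. Define $\Phi=\pi'\cdot(\phi\circ\pi)$ on each $I_j$, where $\pi'$ is the
constant $1$ or $-1$, and $\Phi=0$ at the odd integers. Then $|\Phi|\leq1$ and $\Phi$
vanishes near the odd integers. Both $\Phi$ and $(v\circ\pi)\Phi$ are $C^1$ on
$\mathbb R$, and the derivative of the latter is $(v\phi)'\circ\pi$.

Write $z=T(x)+\omega$. The product rule gives
\[
(v\phi)'(\pi(z))
=\partial_\omega\Bigl[\bigl(v(\pi(z))-\sigma(x)T'(x)\bigr)\Phi(z)\Bigr]
+\partial_x\bigl[\sigma(x)\Phi(z)\bigr]-\sigma'(x)\Phi(z).
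\]
We integrate this identity against $f(x)\rho_\xi(\omega)\,dx\,d\omega$.
\begin{itemize}
\item By stationarity, the left side gives $\int(v\phi)'f\,dm=-\int v\phi\,dDf$.
\item In the first term on the right we integrate by parts in $\omega\in\mathbb R$.
The measure $|D\rho_\xi|$ is supported in $[-\xi,\xi]$ and has mass at most $V/\xi$,
so by \eqref{eq:key} this term contributes at most $4V$.
\item In the second term we integrate by parts in $x$. Since $\sigma(\pm1)=0$, it
contributes at most $\int|\sigma|\,d|Df|\leq\int|x|\,v\,d|Df|$, by \eqref{eq:sigma}.
\item The last term contributes at most $2$, again by \eqref{eq:sigma}.
\end{itemize}
Taking the supremum over $\phi$ we obtain
\[
\int v\,d|Df|\leq\int|x|\,v\,d|Df|+4V+2 .
\]
Both integrals are finite and $V\geq1$, so $\int(1-|x|)\,v\,d|Df|\leq6V$. On $J$ we
have $(1-|x|)v\geq\frac38$, hence $|Df|(J)\leq16V$. The mean value of $f$ on $J$ is at
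most $1$, so $f\leq1+16V\leq17V$ almost everywhere on $J$.
\end{proof}

\begin{lemma}\label{lem:exponent}
The Lyapunov exponent satisfies
\[
\lambda(\xi)\geq\frac{\ln(2\alpha)}{\alpha}-56V\alpha\,(2\xi)^{1/\alpha}.
\]
\end{lemma}
\begin{proof}
Let $X$ have the stationary law, so that $X'=\pi(T(X)+\Omega)$ has the same law.
By \eqref{eq:bernoulli}, $2\alpha|x|^\alpha+\alpha v(x)\geq2$ on $I$. Expanding the
product below, and then using \eqref{eq:sigma} and \eqref{eq:key}, we find
\[
\bigl(2\alpha|X|^\alpha+4\alpha\xi\bigr)\bigl(v(X)+4\xi\bigr)
\geq2\alpha|X|^\alpha v(X)+8\xi\geq v(X')+4\xi .
\]
Take logarithms and expectations. The bounded function $\ln(v+4\xi)$ has the same
expectation at $X$ and at $X'$, so
\[
\ln(2\alpha)+\E\ln\bigl(|X|^\alpha+2\xi\bigr)\geq0 .
\]
Put $\delta=(2\xi)^{1/\alpha}\leq1$. Since
$|x|^\alpha+\delta^\alpha\leq(x^2+\delta^2)^{\alpha/2}$, it follows that
\[
\E\ln|X|\geq-\frac{\ln(2\alpha)}{\alpha}-\frac12\,\E\ln\Bigl(1+\frac{\delta^2}{X^2}\Bigr).
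\]
We estimate the last term by Lemma \ref{lem:density} when $X\in J$, and by
$\ln(1+\delta^2/X^2)\leq4\delta^2$ when $X\notin J$. As
$\int_{\mathbb R}\ln(1+t^{-2})\,dt=2\int_{\mathbb R}(1+t^2)^{-1}dt<6.3$,
\[
\frac12\,\E\ln\Bigl(1+\frac{\delta^2}{X^2}\Bigr)
\leq\frac{6.3}{2}\cdot17V\delta+2\delta^2\leq56V\delta .
\]
Consequently
\[
\lambda(\xi)=\ln(2\alpha\beta)+(\alpha-1)\,\E\ln|X|
\geq\frac{\ln(2\alpha)}{\alpha}+\ln\beta-56V(\alpha-1)\delta .
\]
By \eqref{eq:range} we have $\ln\beta\geq-\xi\geq-\delta$, and the lemma follows.
\end{proof}

\subsection{Large noise limit}\label{sub:large}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Let $\xi_+=2\epsilon(\alpha)$ and $1-\epsilon(\alpha)\leq\beta\leq1$. Then
\eqref{eq:range} holds for $\xi=\xi_+$, and $(2\xi_+)^{1/\alpha}=1/(56V\alpha^2)$.
By Lemmas \ref{lem:unique} and \ref{lem:exponent}, the stationary measure at
amplitude $\xi_+$ is unique and
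\[
\lambda(\xi_+)\geq\frac{\ln(2\alpha)-1}{\alpha}>0 .
\]
Apply Lemma \ref{lem:propagate} with $\eta=\xi_+$ to the integrable function
$\ln|T'|=\ln(2\alpha\beta)+(\alpha-1)\ln|x|$. For every $\xi\geq\xi_+$ the stationary
measure is unique and absolutely continuous, $\lambda$ is continuous on
$[\xi_+,\infty)$, and
\[
\lim_{\xi\to\infty}\lambda(\xi)=\frac12\int\ln|T'|\,dm=\Lambda(\alpha)+\ln\beta .
\]
This limit is negative because $\alpha>\tilde\alpha$, so any sufficiently large
amplitude serves as $\xi_-$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} V. Baladi and M. Viana, Strong stochastic stability and rate of mixing
for unimodal maps, \emph{Ann. Sci. \'Ecole Norm. Sup.} 29 (1996), 483--517.

\bibitem{BY} M. Benedicks and L.-S. Young, Absolutely continuous invariant measures
and random perturbations for certain one-dimensional maps, \emph{Ergodic Theory
Dynam. Systems} 12 (1992), 13--37.

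\bibitem{BN} A. Blumenthal and I. Nisoli, Noise induced order for skew-products over
a non-uniformly expanding base, arXiv:2109.12183.

\bibitem{F} K. O. Friedrichs, The identity of weak and strong extensions of
differential operators, \emph{Trans. Amer. Math. Soc.} 55 (1944), 132--151.

\bibitem{GLMN} S. Galatolo, C. Lopez Vereau, L. Marangio and I. Nisoli, Efficient
computation of stationary measures and the Lyapunov landscape for families of random
dynamical systems with smooth additive noise, arXiv:2508.03895.

\bibitem{GMN} S. Galatolo, M. Monge and I. Nisoli, Existence of noise induced order,
a computer aided proof, \emph{Nonlinearity} 33 (2020), arXiv:1702.07024.

\bibitem{Ji} H. Ji, Stochastic stability of singular physical measures for unimodal
maps, arXiv:2612.48486.

\bibitem{Jiang} Y. Jiang, Dynamics of certain smooth one-dimensional mappings IV:
Asymptotic geometry of Cantor sets, Stony Brook IMS preprint 1991/12.

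\bibitem{LM} A. Lasota and M. C. Mackey, \emph{Chaos, Fractals, and Noise}, 2nd ed.,
Springer, 1994.

\bibitem{LY} A. Lasota and J. A. Yorke, On the existence of invariant measures for
piecewise monotonic transformations, \emph{Trans. Amer. Math. Soc.} 186 (1973),
481--488.

\bibitem{LS} Z. Lian and M. Stenlund, Positive Lyapunov exponent by a random
perturbation, arXiv:1012.4303.

\bibitem{MT} K. Matsumoto and I. Tsuda, Noise-induced order, \emph{J. Stat. Phys.}
31 (1983), 87--106.

\bibitem{N} I. Nisoli, How does noise induce order?, arXiv:2003.08422.

\bibitem{Te} G. Tenaglia, BV estimates for stationary and quasi-stationary densities
as a means to establishing noise-induced chaos, arXiv:2408.03688.

\bibitem{TTY} Ph. Thieullen, C. Tresser and L.-S. Young, Positive Lyapunov exponent
for generic one-parameter families of unimodal maps, \emph{J. Anal. Math.} 64 (1994),
121--172.

\bibitem{ZH} H. Zmarrou and A. J. Homburg, Bifurcations of stationary measures of
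random diffeomorphisms, arXiv:math/0512541.

\end{thebibliography}

\end{document}
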